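\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Adelta}{\mathsf \Delta}
\newcommand{\Asigma}{\mathsf \Sigma}
\newcommand{\Ddelta}{\widehat{\mathsf \Delta}}
\newcommand{\Dsigma}{\widehat{\mathsf \Sigma}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short evaluation of the discreteness and separation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh proved that two cardinals $\Adelta,\Asigma$ arising in large-scale topology satisfy $\max\{\mathfrak b,\mathfrak s,\cov(\N)\}\le\Adelta\le\Asigma\le\non(\M)$, and gave dual bounds for their duals $\Ddelta,\Dsigma$. We replace his separate arguments for the three lower bounds by one elementary lemma, which builds a point of a given comeager set from two permutations. This proves both chains of inequalities in the sharp form $\Adelta=\Asigma=\non(\M)$, $\Ddelta=\Dsigma=\cov(\M)$. These equalities are due to Brech, Brendle and Telles, who deduced them from Bartoszy\'nski's slalom theorem. Our proof does not use that theorem or any other combinatorial characterization of $\non(\M)$ and $\cov(\M)$.
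\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short self-contained proof of the main theorem of Banakh's paper \cite{Ban}. It concerns the {\em discreteness number} $\Adelta$, the {\em separation number} $\Asigma$, and their duals:
$$
\begin{aligned}
\Adelta&=\min\{|H|:H\subseteq S_\w\;\wedge\;\forall A\in[\w]^\w\;\exists h\in H\;\;|\{x\in A:x\ne h(x)\in A\}|=\w\},\\
\Asigma&=\min\{|H|:H\subseteq S_\w\;\wedge\;\forall A,B\in[\w]^\w\;\exists h\in H\;\;|h[A]\cap B|=\w\},\\
\Ddelta&=\min\{|\A|:\A\subseteq[\w]^\w\;\wedge\;\forall h\in I_\w\;\exists A\in\A\;\;|h[A]\cap A|<\w\},\\
\Dsigma&=\min\{|\A|:\A\subseteq[\w]^\w\;\wedge\;\forall h\in I_\w\;\exists A,B\in\A\;\;|h[A]\cap B|<\w\}.
\end{aligned}
$$
Here $[\w]^\w$ consists of the infinite subsets of $\w$, $S_\w$ of the permutations of $\w$, and $I_\w$ of the involutions of $\w$ with at most one fixed point. Theorems 3.2 and 7.1 of \cite{Ban} state that
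\begin{gather}
\max\{\mathfrak b,\mathfrak s,\cov(\N)\}\le\Adelta\le\Asigma\le\non(\M),\label{e:main}\\
\cov(\M)\le\Dsigma\le\Ddelta\le\min\{\mathfrak d,\mathfrak r,\non(\N)\}.\label{e:dual}
\end{gather}

Most of the work in \eqref{e:main} lies in the lower bounds. In \cite{Ban} each has its own proof: domination for $\mathfrak b$, a graph coloring and two rounds of splitting for $\mathfrak s$, and an estimate of a product measure, suggested by Brian, for $\cov(\N)$. Three more lemmas give the upper bounds in \eqref{e:dual}. Mart\'inez-Celis and \.Zuchowski \cite{MZ} found further bounds of both kinds. Brech, Brendle and Telles \cite[Theorem 13 and its corollary]{BBT} then showed that $\Adelta=\non(\M)$ and $\Ddelta=\cov(\M)$. They give a Tukey reduction between slaloms and permutations, and leave the passage to Baire category to a theorem of Bartoszy\'nski \cite{Bar}, \cite[Lemmas 2.4.2 and 2.4.8]{BJ}. Written out in full, this route leads from permutations to slaloms, from slaloms to infinitely often equal functions, and from these, by way of interval partitions, to meager sets.

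We go from permutations to meager sets in a single step, Lemma~\ref{l:key}. Two functions $g,h$ determine a binary sequence assembled from finite blocks: $g$ limits the lengths of the blocks, $h$ proposes lists of blocks, and from each list we take the first block that fits. The verification is a pigeonhole argument. This lemma replaces both the reduction of \cite{BBT} and Bartoszy\'nski's theorem. The only results that we use without proof are the Baire theorem and the fact that $\non(\M)$ and $\cov(\M)$ can be computed in any perfect Polish space.

The results are thus known, and our contribution is the proof. It borrows three ideas. The description of comeager sets by blocks is standard, see \cite[\S5]{Blass}. Working in two stages and choosing disjoint blocks from long lists comes from the proof of the Miller--Bartoszy\'nski theorem \cite{Mil}, \cite{Bar}, as presented in \cite[Theorem 5.9]{Blass}. Sets in which each element encodes a response to the preceding one appear in \cite{BBT}. What we add is the observation that permutations can drive both stages directly, and that a bound on the lengths of blocks is all that is needed from the first stage. This removes the intermediate objects listed above.

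The note is organized as follows. Section~\ref{s:pre} fixes notation. Section~\ref{s:DS} contains the key lemma and the proof of \eqref{e:main}. In Section~\ref{s:weights} the same lemma identifies $\Adelta$ and $\Asigma$ with weights of coarse structures, and in Section~\ref{s:dual} it yields \eqref{e:dual}.

\section{Set-theoretic preliminaries}\label{s:pre}

For $f,g\in\w^\w$ we write $f\le^*g$ if $f(n)\le g(n)$ for all but finitely many $n$. The least sizes of an unbounded and of a dominating subset of $(\w^\w,\le^*)$ are $\mathfrak b$ and $\mathfrak d$. A set $S\subseteq\w$ {\em splits} $A$ if $A\cap S$ and $A\setminus S$ are infinite. The cardinal $\mathfrak s$ is the least size of a {\em splitting} family, that is, one whose members between them split all infinite subsets of $\w$. The cardinal $\mathfrak r$ is the least size of a {\em reaping} family, that is, a subfamily of $[\w]^\w$ whose members cannot all be split by one set.

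Let $\M$ and $\N$ be the ideals of meager and of Lebesgue null subsets of $\IR$. For either ideal, $\non$ is the least size of a set of reals outside the ideal, and $\cov$ is the least number of members of the ideal that cover $\IR$. The cardinals $\non(\M)$ and $\cov(\M)$ are uncountable. They do not change if $\IR$ is replaced by another nonempty Polish space without isolated points, since every such space has a dense $G_\delta$ subset homeomorphic to $\w^\w$.

The following inequalities are classical (see \cite{Blass}). We include their proof for completeness.

\begin{proposition}\label{p:classical}
$\max\{\mathfrak b,\mathfrak s,\cov(\N)\}\le\non(\M)$ and $\cov(\M)\le\min\{\mathfrak d,\mathfrak r,\non(\N)\}$.
\end{proposition}

\begin{proof}
Let $N\subseteq\IR$ be a null $G_\delta$ set containing the rationals. For $g\in\w^\w$, $A\in[\w]^\w$ and $t\in\IR$, the sets
$$\{f\in\w^\w:f\le^*g\},\qquad\{S\subseteq\w:S\mbox{ does not split }A\},\qquad\{x\in\IR:t\notin x+N\}$$
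are meager in $\w^\w$, $\mathcal P(\w)$ and $\IR$, respectively. So a nonmeager subset $X$ of the respective space is unbounded, is splitting, or satisfies $X+N=\IR$. The displayed sets cover the respective space when $g$ ranges over a dominating family, $A$ over a reaping family, and $t$ over a non-null set.
\end{proof}

\section{The cardinals $\Adelta$ and $\Asigma$}\label{s:DS}

Together with Proposition~\ref{p:classical}, the next theorem gives \eqref{e:main}.

\begin{theorem}\label{t:DS}
$\Adelta=\Asigma=\non(\M)$.
\end{theorem}

The proof rests on two lemmas. We say that a function $h\in\w^\w$ {\em climbs} a set $A\subseteq\w$ if $a<h(a)\in A$ for infinitely many $a\in A$.

\begin{lemma}\label{l:key}
There is a map $\Phi:\w^\w\times\w^\w\to2^\w$ such that every comeager set $G\subseteq 2^\w$ satisfies
$$\exists A\in[\w]^\w\;\;\forall g\mbox{ climbing }A\;\;\exists B\in[\w]^\w\;\;\forall h\mbox{ climbing }B\quad\Phi(g,h)\in G.$$
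In particular, if every infinite subset of $\w$ is climbed by a member of $F\subseteq\w^\w$, then $|F|\ge\non(\M)$.
\end{lemma}

\begin{proof}
A {\em block} is a function $u:[m,n)\to\{0,1\}$, where $m<n<\w$. It is {\em $g$-short} if $n\le g(m)$. Two blocks {\em overlap} if their domains meet. Only finitely many $g$-short blocks start at any given $m$, so each block overlaps only finitely many $g$-short blocks.
\smallskip

{\em The map $\Phi$.} Enumerate all finite lists of blocks as $L_0,L_1,\dots$. At step $x=0,1,\dots$, select the first block of $L_{h(x)}$ that is $g$-short and overlaps no block selected earlier, if there is one. Let $\Phi(g,h)$ be the union of the selected blocks, extended by zeros.
\smallskip

{\em The set $A$.} Take dense open sets $U_0\supseteq U_1\supseteq\cdots$ with $\bigcap_iU_i\subseteq G$. Recursively choose numbers $0=a_0<a_1<\cdots$ and blocks $u_i:[a_i,a_{i+1})\to\{0,1\}$ such that every point of $2^\w$ extending $u_i$ lies in $U_i$. To obtain $u_i$, go through the finitely many $s:[0,a_i)\to\{0,1\}$, each time lengthening $u_i$ so that all extensions of $s\cup u_i$ lie in $U_i$. Put $A=\{a_i:i\in\w\}$.
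\smallskip

{\em The set $B$.} Let $g$ climb $A$. Then $g(a_i)\ge a_{i+1}$ for infinitely many $i$, so infinitely many $u_i$ are $g$-short. Among these choose distinct blocks $v_0,v_1,\dots$ such that no $g$-short block overlaps two of them. This is possible because each $v_j$ overlaps finitely many $g$-short blocks, and so rules out only finitely many $u_i$. Now choose $0=b_0<b_1<\cdots$ such that each $L_{b_{k+1}}$ is one of the infinitely many lists $(v_0,\dots,v_n)$ with $n\ge b_k$. Put $B=\{b_k:k\in\w\}$.
\smallskip

{\em Verification.} Let $h$ climb $B$, and consider any of the infinitely many $x\in B$ with $x<h(x)\in B$. Then $L_{h(x)}=(v_0,\dots,v_n)$ for some $n\ge x$. At most $x$ blocks were selected before step $x$, and each of them overlaps at most one $v_j$. Hence step $x$ selects some $v_j$. Different steps select different blocks, so $\Phi(g,h)$ extends infinitely many $u_i$ and therefore lies in $\bigcap_iU_i\subseteq G$.
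\smallskip

For $F$ as in the last assertion, $\Phi[F\times F]$ meets every comeager set and so is nonmeager. Thus $F$ is infinite and $|F|=|F\times F|\ge\non(\M)$.
\end{proof}

The second lemma is the category argument of \cite[\S3]{Ban}. We state it for involutions so that it also serves for the dual cardinals. Let $J$ be the set of involutions of $\w$ without fixed points. It is closed in $\w^\w$, and its basic open sets are given by prescribing finitely many disjoint pairs to be swapped. So $J$ is a nonempty Polish space without isolated points.

\begin{lemma}\label{l:generic}
For any $A,B\in[\w]^\w$ the set $J_{A,B}=\{h\in J:|h[A]\cap B|=\w\}$ is comeager in $J$.
\end{lemma}

\begin{proof}
Given $n\in\w$, any finite family of disjoint pairs can be extended by a pair $\{a,b\}$ with $n<a\in A$ and $b\in B$. Hence the open sets $\{h\in J:\exists a\in A\;(a>n\wedge h(a)\in B)\}$, $n\in\w$, are dense. Their intersection is $J_{A,B}$.
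\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DS}]
A nonmeager subset of $J$ meets every $J_{A,B}$, so $\Asigma\le\non(\M)$. A witness for $\Asigma$ is a witness for $\Adelta$, as we see by applying it to two disjoint infinite subsets of a given infinite set. So $\Adelta\le\Asigma$.

Finally, let $H$ be a witness for $\Adelta$. If $h\in S_\w$ and $x\ne h(x)\in A$ for infinitely many $x\in A$, then $h$ or $h^{-1}$ climbs $A$. Hence Lemma~\ref{l:key} applies to $F=H\cup\{h^{-1}:h\in H\}$ and gives $|H|\ge\non(\M)$.
\end{proof}

\section{The smallest weights of indiscrete and inseparated coarse structures}\label{s:weights}

The cardinals $\Adelta$ and $\Asigma$ can also be defined as weights of coarse structures \cite[\S4]{Ban}. Lemma~\ref{l:key} allows arbitrary functions, so it handles this definition directly, without the decomposition of entourages into involutions used in \cite{Ban}.

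A {\em coarse structure} on $\w$ is a family $\E$ of reflexive relations on $\w$ that covers $\w\times\w$, is closed under taking reflexive subrelations, and contains
$$DE^{-1}=\{(x,y):D(x)\cap E(y)\ne\emptyset\}$$
for all $D,E\in\E$. Here $E(x)=\{y:(x,y)\in E\}$, and we put $E[A]=\bigcup_{x\in A}E(x)$. The {\em weight} of $\E$ is the least size of a {\em base}, that is, of a subfamily cofinal under inclusion. The structure $\E$ is
\begin{itemize}
\item {\em finitary} if $\sup_{x\in\w}|E(x)|<\w$ for each $E\in\E$;
\item {\em indiscrete} if for each $A\in[\w]^\w$ some $E\in\E$ makes $\{x\in A:A\cap E(x)\ne\{x\}\}$ infinite;
\item {\em inseparated} if for all $A,B\in[\w]^\w$ some $E\in\E$ makes $E[A]\cap E[B]$ infinite.
\end{itemize}
The last two definitions agree with those of \cite{Ban} for finitary structures, whose bounded sets are exactly the finite sets.

\begin{corollary}
The least weight of an indiscrete finitary coarse structure on $\w$ and the least weight of an inseparated one both equal $\non(\M)$.
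\end{corollary}

\begin{proof}
Let $\Gamma\subseteq S_\w$ be the group generated by the transpositions and a witness for $\Asigma$ of size $\non(\M)$. The relations $\{(x,h(x)):x\in\w,\;h\in K\}$, for finite sets $K\subseteq\Gamma$ containing the identity, form a base of an inseparated finitary coarse structure of weight at most $\non(\M)$.

Every inseparated finitary structure is indiscrete. Indeed, given an infinite set $C$, take disjoint infinite sets $A,B\subseteq C$ and $E\in\E$ with $E[A]\cap E[B]$ infinite. Then $EE^{-1}$ relates infinitely many points of $A$ to points of $B$.

Now let $\mathcal B$ be a base of an indiscrete finitary structure. Cover each member of $\mathcal B$ by the graphs of finitely many functions, and let $F\subseteq\w^\w$ consist of all these functions. Given $A\in[\w]^\w$, take $E$ as in the definition of indiscreteness and $D\in\mathcal B$ with $D\supseteq EE^{-1}\supseteq E\cup E^{-1}$. Then $D$ contains infinitely many pairs $(a,b)\in A\times A$ with $a<b$. One of the functions covering $D$ contains infinitely many of these pairs, and so climbs $A$. By Lemma~\ref{l:key}, $\non(\M)\le|F|\le\w\cdot|\mathcal B|$, and hence $\non(\M)\le|\mathcal B|$.
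\end{proof}

\section{The dual cardinals $\Ddelta$ and $\Dsigma$}\label{s:dual}

The same two lemmas give the following theorem, which together with Proposition~\ref{p:classical} implies \eqref{e:dual}.

\begin{theorem}\label{t:dual}
$\Dsigma=\Ddelta=\cov(\M)$.
\end{theorem}

\begin{proof}
If $\A$ is a witness for $\Dsigma$, then the sets $J\setminus J_{A,B}$ with $A,B\in\A$ cover $J$. They are meager by Lemma~\ref{l:generic}, so $\cov(\M)\le\Dsigma$. Taking $B=A$ in the definition shows that $\Dsigma\le\Ddelta$.

Put $\kappa=\cov(\M)$ and suppose that $\Ddelta$ has no witness of size at most $\kappa$. Then for every family $\A\subseteq[\w]^\w$ of size at most $\kappa$ there is $h\in I_\w$ such that $h[A]\cap A$ is infinite for all $A\in\A$. Since $h=h^{-1}$ and $h$ fixes at most one point, $h$ climbs every member of $\A$.

Take comeager sets $G_\alpha\subseteq2^\w$, $\alpha<\kappa$, with empty intersection. Let $A_\alpha$ be the set given by Lemma~\ref{l:key} for $G_\alpha$, and choose $g$ climbing all the sets $A_\alpha$. Let $B_\alpha$ be the set given by the lemma for $G_\alpha$ and $g$, and choose $h$ climbing all the sets $B_\alpha$. Then $\Phi(g,h)\in\bigcap_{\alpha<\kappa}G_\alpha$, a contradiction. Thus $\Ddelta\le\cov(\M)$.
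\end{proof}

\end{document}
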